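\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ep}{\epsilon}
\newcommand{\sgn}{\mathop{\rm sgn}}

\begin{document}

\title[Bethe ansatz for the ILW model]
{An elementary proof of the Bethe ansatz for the quantum Intermediate Long Wave model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Litvinov's description of the spectrum of the quantum Intermediate Long Wave Hamiltonian, which Feigin, Jimbo and Mukhin obtained from quantum toroidal algebras.

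We use no $R$ matrix. The eigenvectors come from two telescoping sums in a deformed exterior algebra, and the Bethe roots from the implicit function theorem.

The argument also shows that the Bethe ansatz is complete for generic parameters.
\end{abstract}
\maketitle

\section{Introduction}

The quantum Intermediate Long Wave (ILW) model is a deformation of the quantum KdV model of \cite{BLZ}. Its space of states is the tensor product of a Virasoro Verma module and a Heisenberg Fock space, and its first nontrivial Hamiltonian is the operator $\bI_2$ in \eqref{I2}. Litvinov \cite{L} conjectured that the eigenvalues of $\bI_2$ at level $N$ are, up to a fixed factor, sums $t_1+\dots+t_N$, where $(t_1,\dots,t_N)$ solves the Bethe ansatz equations \eqref{BAE}. These equations were also found by Nekrasov and Okounkov, see the account in \cite{LV}.

Feigin, Jimbo and Mukhin proved that every eigenvalue has this form, see \cite[Corollary 6.3]{FJM}. They compute the transfer matrix of quantum toroidal $\gl_1$, compare it with the elliptic integrals of motion of \cite{FKSW}, apply the Bethe ansatz of \cite{FJMM1}, \cite{FJMM2}, and take a limit. Later Litvinov and Vilkoviskiy \cite{LV} avoided the limit by working with the Yang--Baxter algebra of the Maulik--Okounkov $R$ matrix. A geometric construction of Bethe vectors, based on stable envelopes and quasimap counts, is given in \cite{AO}. Each of these approaches needs a quantum group and its $R$ matrix.

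\medskip

In this paper we prove the result of \cite{FJM} starting from the formula for $\bI_2$, see Theorem \ref{main}. We cover all values of the parameters for which \eqref{I2} is defined and account for multiplicities. For generic parameters we show that the spectrum is simple and that all of it comes from solutions at which no factor of the Bethe equations is zero or infinite. From representation theory we quote only two textbook facts about the Virasoro algebra, stated in Section \ref{sec:ILW}.

The idea is as follows. To a point $t\in\C^N$ we attach an algebra $\cA$ of dimension $2^N$, whose generators $\theta_1,\dots,\theta_N$ square to zero and commute up to scalars. It has a derivation $\theta_i\mapsto t_i\theta_i$, which multiplies the top degree component by $t_1+\dots+t_N$. The Bethe equations say that the coefficient of the top component is a twisted trace. We map the space of states to $\cA$ so that, under this trace, the derivation becomes the Hamiltonian. Thus a solution gives an eigenvalue, see Proposition \ref{eigen}. To see that no eigenvalue is missed, we exhibit enough solutions at large central charge, see Proposition \ref{strings}.

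\medskip

Several ingredients are borrowed. The closest work is \cite{FJMM1}. There the Fock space is placed in a shuffle bimodule by differences of left and right multiplications, and the Hamiltonian is identified with a multiplication operator modulo twisted commutators. That identification is made through matrix elements of the universal $R$ matrix, and completeness is left open. Here the place of the $R$ matrix is taken by Lemma \ref{twist}.

The algebra $\cA$ is a rational shuffle algebra evaluated at one point. The elements $C_k[f]$ and the relations \eqref{HV} are due to Negu\c{t} \cite{N1}, who treats them by wheel conditions and degree estimates. Formula \eqref{comm} is a rational form of a relation in \cite{N2}, and a telescoping proof of a related trigonometric identity appears in \cite[Appendix A]{M}. We prove all the relations we use. Recovering a cubic operator from its commutators with oscillators goes back to Lehn \cite{Le}. Up to normalization, our operator \eqref{H} is the quantum multiplication by a divisor studied in \cite{MO}, where its spectrum is shown to be generically simple. String solutions go back to Bethe, and the splitting of coinciding roots along the zeros of Hermite polynomials is a familiar device, see e.g. \cite[Section 3.2]{AFS}.

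The formulas of \cite{FJM} for toroidal transfer matrices and the duality discussed there are neither used nor reproved here. Like \cite{FJM}, we do not treat the further predictions of \cite{L} on higher Hamiltonians, norms, and the exact number of solutions.

\medskip

The plan of the paper is the following. Section \ref{sec:notation} fixes the notation. In Section \ref{sec:algebra} we derive the relations in $\cA$, and in Section \ref{sec:vectors} we use them to construct Bethe vectors. Section \ref{sec:complete} deals with completeness. In Section \ref{sec:ILW} we pass to the Virasoro algebra and obtain the main theorem. The Appendix contains a residue identity.

\section{Notation}\label{sec:notation}
In this section we introduce the Hamiltonians and the Bethe equations. Throughout, $N\ge1$ is fixed, $r\in\C\setminus\{0,1\}$, $\tau\in\C$, and
\[
\beta=\frac{r-1}{r},\qquad \kappa=\frac{1-\beta}{\sqrt\beta},\qquad
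g=r(r-1)=\kappa^{-2},\qquad p=e^{2\tau}.
\]
We assume that $\coth(k\tau)$ is finite for $1\le k\le N$, that is,
\begin{align}\label{pk}
p^k\neq1,\qquad k=1,\dots,N.
\end{align}

\subsection{The ILW Hamiltonian}
Let $\hat\pi\in\C$. Let $V$ be the tensor product of the Virasoro Verma module with
\begin{align}\label{cDelta}
c=1-6\kappa^2,\qquad \Delta=\frac{\kappa^2}{4}(\hat\pi^2-1)
\end{align}
and the Fock space of oscillators $[a_k,a_l]=\frac k2\delta_{k+l,0}$, where $a_0=0$. The ILW Hamiltonian acts on the subspace $V_N$ of level $N$ by
\begin{align}\label{I2}
\bI_2=\sum_{k\neq0}L_{-k}a_k-2\kappa\sum_{k=1}^N k\coth(k\tau)\,a_{-k}a_k
+\frac13\sum_{k+l+m=0}a_ka_la_m .
\end{align}

\subsection{Free bosons}
It is no harder to work with any number $n\ge1$ of bosons. Fix $v_1,\dots,v_n\in\C$. Let $\F=\C[y_{s,k}\mid 1\le s\le n,\ k\ge1]$, graded by $\deg y_{s,k}=k$. Write $\partial_{s,k}=\partial/\partial y_{s,k}$ and $d=\dim\F_N$. On $\F_N$ consider the operator
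\begin{align}\label{H}
H=\sum_{s=1}^nH_s+\frac12\sum_{k=1}^N\sum_{s,s'=1}^n
k^2\bigl(\sgn(s-s')-\coth(k\tau)\bigr)y_{s',k}\partial_{s,k},
\end{align}
where $\sgn 0=0$ and
\begin{align*}
H_s={}&-\frac12\sum_{k,l\ge1}\Bigl((k+l)\,y_{s,k}y_{s,l}\partial_{s,k+l}
+gkl\,y_{s,k+l}\partial_{s,k}\partial_{s,l}\Bigr)\\
&+\Bigl(v_s+\frac12\Bigr)\sum_{k\ge1}k\,y_{s,k}\partial_{s,k}.
\end{align*}
We shall see in Lemma \ref{boson} that $\kappa H$ is the free field form of $\bI_2$ when
\begin{align}\label{v12}
n=2,\qquad v_1=\frac{-1+\hat\pi}{2},\qquad v_2=\frac{-1-\hat\pi}{2}.
\end{align}

\subsection{Bethe equations}
Set
\[
\zeta(x)=\frac{(x+r)(x+1-r)}{x(x+1)}=1-\frac{g}{x(x+1)},\qquad
\varphi_s(x)=\frac{x-v_s}{x-v_s-1},
\]
and $A(x)=\prod_{s=1}^n(x-v_s)$. The Bethe ansatz equations for $t=(t_1,\dots,t_N)$ are
\begin{align}\label{BAE}
p\prod_{s=1}^n\varphi_s(t_i)\prod_{j\neq i}\frac{\zeta(t_i-t_j)}{\zeta(t_j-t_i)}=1,
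\qquad i=1,\dots,N.
\end{align}
The function
\[
\frac{\zeta(x)}{\zeta(-x)}=\frac{x-1}{x+1}\cdot\frac{x+r}{x-r}\cdot\frac{x-r+1}{x+r-1}
\]
equals $-1$ at $x=0$. Hence, in the case \eqref{v12}, these are the equations of \cite[Proposition 6.2]{FJM}. We write $|t|=t_1+\dots+t_N$.

We call $t\in\C^N$ {\it admissible} if all $\varphi_s(t_i)$ and all $\zeta(t_i-t_j)$, $i\ne j$, are finite and non-zero. In particular, $t_i-t_j\neq0,\pm1$.

By a {\it Bethe point} for the parameters $(g,p,v)$ we mean a limit in $\C^N$ of admissible solutions of \eqref{BAE} with parameters tending to $(g,p,v)$. A Bethe point solves \eqref{BAE} with the denominators cleared.

\medskip

\noindent{\it Remark.}\quad
At special parameters one has to clear the denominators. For $N=1$, $\hat\pi=1$, the eigenvalue $0$ of $\bI_2$ corresponds to $t_1=0$, where the left hand side of \eqref{BAE} reads $0/0$. On the other hand, the cleared system has families of irrelevant solutions, such as $(x,x+r,x+1)$ for $N=3$. For this reason we state our results in terms of Bethe points.

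\section{Shuffle algebra at a point}\label{sec:algebra}
In this section $t$ is any admissible point. The Bethe equations are not imposed yet.

\subsection{The algebra $\cA$}
Let $\cA$ be the associative algebra with basis $\theta_I$, $I\subset\{1,\dots,N\}$, and product
\[
\theta_I\theta_{I'}=
\begin{cases}
\prod_{i\in I,\,j\in I'}\zeta(t_i-t_j)\cdot\theta_{I\cup I'}& (I\cap I'=\emptyset),\\
0&(\text{otherwise}).
\end{cases}
\]
It is graded by the cardinality of $I$ and generated by the elements $\theta_i=\theta_{\{i\}}$. For $X\in\cA$, let $\int X$ be the coefficient of $\theta_{\{1,\dots,N\}}$ in $X$. Define a derivation $D$ and automorphisms $\sigma_s$ by
\[
D\theta_i=t_i\theta_i,\qquad \sigma_s(\theta_i)=\varphi_s(t_i)\theta_i .
\]
They commute with each other, and $\int DX=|t|\int X$.

For a function $G(x_1,\dots,x_k)$ put
\[
\langle G\rangle=\sum_{i_1,\dots,i_k\ \text{distinct}}G(t_{i_1},\dots,t_{i_k})\,\theta_{i_1}\cdots\theta_{i_k}.
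\]
All functions to which we apply this are regular at the points involved, because $t$ is admissible. Following \cite{N1}, we set
\[
\Omega(x_1,\dots,x_k)=\prod_{a=1}^{k-1}\frac1{x_{a+1}-x_a+1},\qquad
C_k[f]=\langle f\,\Omega\rangle .
\]
A product of generators with a repeated index vanishes. Therefore
\begin{align}\label{prod}
C_k[f]\,C_l[\tilde f]=
C_{k+l}\bigl[(x_{k+1}-x_k+1)f(x_1,\dots,x_k)\tilde f(x_{k+1},\dots,x_{k+l})\bigr].
\end{align}
We need the elements
\[
J_k=C_k[1],\qquad K_k=C_k[x_1],\qquad M_k=\frac1k DJ_k=\frac1kC_k[x_1+\dots+x_k].
\]

\subsection{Commutators}
Here is the first telescoping sum.

\begin{lem}\label{tele}
Let $h(x)$ and $f(x_1,\dots,x_k)$ be polynomials. For $1\le a\le k+1$ put $F_a=h(x_a)f(x_1,\dots,\widehat{x_a},\dots,x_{k+1})$. Then
\begin{align}\label{comm}
\bigl[C_1[h],C_k[f]\bigr]=g\,C_{k+1}\Bigl[\sum_{a=1}^k\frac{F_a-F_{a+1}}{x_{a+1}-x_a}\Bigr].
\end{align}
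\end{lem}
\begin{proof}
Write $u_a=x_{a+1}-x_a$. The element $\zeta(t_j-t_i)\theta_i\theta_j$ is symmetric in $i,j$. So, if $G$ is skew-symmetric in $x_a,x_{a+1}$, then $\langle\zeta(u_a)G\rangle=0$, that is,
\begin{align}\label{skew}
\langle G\rangle=g\Bigl\langle\frac{G}{u_a(u_a+1)}\Bigr\rangle .
\end{align}
Let $\Omega=\Omega(x_1,\dots,x_{k+1})$ and $\Omega_a=\Omega(x_1,\dots,\widehat{x_a},\dots,x_{k+1})$. The commutator equals
\[
\langle F_1\Omega_1-F_{k+1}\Omega_{k+1}\rangle=\sum_{a=1}^k\langle F_a\Omega_a-F_{a+1}\Omega_{a+1}\rangle,
\]
and the $a$-th function on the right is skew-symmetric in $x_a,x_{a+1}$. Put $q_a=(x_{a+1}-x_{a-1}+1)^{-1}$ for $2\le a\le k$, and $q_1=q_{k+1}=0$. Then
\[
\frac{\Omega_a}{u_a+1}=(1-u_aq_a)\Omega,\qquad
\frac{\Omega_{a+1}}{u_a+1}=(1-u_aq_{a+1})\Omega .
\]
By \eqref{skew}, the $a$-th term is
\[
g\,C_{k+1}\Bigl[\frac{F_a-F_{a+1}}{u_a}-F_aq_a+F_{a+1}q_{a+1}\Bigr].
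\]
The terms containing the $q_a$ cancel in the sum over $a$.
\end{proof}

\begin{lem}\label{rel}
For all $k,l\ge1$ we have
\begin{align}\label{HV}
[J_k,J_l]=0,\qquad [M_k,J_l]=[K_k,J_l]=-gl\,J_{k+l}.
\end{align}
Moreover, with $S_k=\sum_{a=1}^{k-1}J_aJ_{k-a}-(k-1)J_k$,
\begin{align}\label{ends}
C_k[x_1]=M_k-\tfrac12S_k,\qquad C_k[x_k]=M_k+\tfrac12S_k .
\end{align}
\end{lem}
\begin{proof}
Let $\delta$ be the derivation $-g^{-1}[K_1,\,\cdot\,]$. Lemma \ref{tele} with $h\in\{1,x\}$ and $f\in\{1,x_1\}$ gives
\begin{gather*}
[J_k,J_1]=0,\qquad [K_k,J_1]=-gJ_{k+1},\\
\delta J_k=kJ_{k+1},\qquad \delta K_k=(k-1)K_{k+1}.
\end{gather*}
Suppose that $[J_k,J_l]=0$ and $[K_k,J_l]=-glJ_{k+l}$ hold for some $l$ and all $k$. Applying $\delta$ we find $l[J_k,J_{l+1}]=0$ and
\[
l[K_k,J_{l+1}]=-gl\bigl((k+l)-(k-1)\bigr)J_{k+l+1}.
\]
So both relations hold for all $l$ by induction.

By \eqref{prod}, $C_k[x_{a+1}-x_a]=J_aJ_{k-a}-J_k$. Summing over $a$ gives $C_k[x_k-x_1]=S_k$. Since $J_aJ_{k-a}$ is unchanged under $a\mapsto k-a$, the element $C_k[x_a+x_{k+1-a}]$ does not depend on $a$. Averaging over $a$ gives $C_k[x_1+x_k]=2M_k$. This proves \eqref{ends}. In particular, $M_k-K_k=\frac12S_k$ commutes with $J_l$.
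\end{proof}

\begin{lem}\label{top}
The element $\theta_{\{1,\dots,N\}}$ is a polynomial in $J_1,\dots,J_N$.
\end{lem}
\begin{proof}
Let $\Theta_k$ be the sum of all $\theta_I$ of degree $k$. Comparing the coefficients of each $\theta_I$ with the help of Lemma \ref{identity}, we obtain
\[
k\Theta_k=K_1\Theta_{k-1}-\Theta_{k-1}(K_1-J_1)=[K_1,\Theta_{k-1}]+\Theta_{k-1}J_1 .
\]
By \eqref{HV}, the subalgebra generated by the $J_l$ is stable under $[K_1,\,\cdot\,]$. It contains $\Theta_0=1$, hence all $\Theta_k$.
\end{proof}

\subsection{The twist}
The second telescoping sum produces the quadratic term of the Hamiltonian in the variables $y_{s,k}$.

\begin{lem}\label{twist}
Fix $s$ and write $X'=\sigma_s(X)$. Then
\begin{align*}
M_k'-M_k={}&-\frac12\sum_{a=1}^{k-1}\bigl(J'_aJ'_{k-a}-2J'_aJ_{k-a}+J_aJ_{k-a}\bigr)\\
&+\Bigl(v_s+\frac12\Bigr)(J_k'-J_k)+\frac k2(J_k'+J_k).
\end{align*}
\end{lem}
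\begin{proof}
Put
\[
T_a=(x_a-v_s)\prod_{j<a}\varphi_s(x_j)=(x_a-v_s-1)\prod_{j\le a}\varphi_s(x_j).
\]
Then $T_{a+1}-T_a=(x_{a+1}-x_a+1)\prod_{j\le a}\varphi_s(x_j)$, so $J'_aJ_{k-a}=C_k[T_{a+1}-T_a]$ by \eqref{prod}. Hence
\[
\sum_{a=1}^{k-1}J'_aJ_{k-a}=C_k[T_k-T_1]=C_k[x_k-v_s-1]'-C_k[x_1-v_s].
\]
By \eqref{ends}, the right hand side is $M_k'-M_k+\frac12(S_k'+S_k)-(v_s+1)J_k'+v_sJ_k$. Inserting the definition of $S_k$ gives the lemma.
\end{proof}

\section{Bethe vectors}\label{sec:vectors}
In this section we turn an admissible solution into an eigenvector of the transpose of $H$.

Write elements of $\cA^{\otimes n}$ as $X_n\otimes\dots\otimes X_1$. Put $\one=1\otimes\dots\otimes1$ and
\[
\Phi(X_n\otimes\dots\otimes X_1)=\int X_n\cdots X_1 .
\]
For $X\in\cA$ set $X^{(s)}=\sigma_s\cdots\sigma_1(X)$ and $X^{(0)}=X$. Let $\lambda_{s,k}$ be the operator which multiplies the factor $X_s$ by $J_k^{(s)}$ on the left. Let $\rho_{s,k}$ multiply the same factor by $J_k^{(s-1)}$ on the right. By \eqref{HV}, all these operators commute. So we can substitute
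\[
Y_{s,k}=\lambda_{s,k}-\rho_{s,k}
\]
for $y_{s,k}$ in any $f\in\F$. We define the {\it Bethe vector} $\Psi_t\in\F_N^*$ by
\[
\Psi_t(f)=\Phi\bigl(f(Y)\one\bigr).
\]

\begin{prop}\label{eigen}
If $t$ is an admissible solution of \eqref{BAE}, then $\Psi_t\neq0$ and $\Psi_t\circ H=|t|\,\Psi_t$.
\end{prop}
\begin{proof}
Let $D$ act on $\cA^{\otimes n}$ by the Leibniz rule. Then $D\one=0$ and $\Phi D=|t|\Phi$. Define $W_{s,k}$ in the same way as $Y_{s,k}$, with $M_k$ in place of $J_k$. From $DJ_k=kM_k$ and \eqref{HV} we get
\[
[D,Y_{s,k}]=kW_{s,k},\qquad [W_{s,k},Y_{s',l}]=-\delta_{s,s'}\,gl\,Y_{s,k+l}.
\]
Applying $\sigma_{s-1}\cdots\sigma_1$ to Lemma \ref{twist}, we get
\[
W_{s,k}\one=\Bigl(-\frac12\sum_{a=1}^{k-1}Y_{s,a}Y_{s,k-a}
+\Bigl(v_s+\frac12\Bigr)Y_{s,k}+\frac k2(\lambda_{s,k}+\rho_{s,k})\Bigr)\one .
\]
In $Df(Y)\one$, move $D$ and then the resulting $W_{s,k}$ to the right. For $f\in\F_N$ this gives
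\begin{align}
Df(Y)\one&=\sum_{s,k}k(\partial_{s,k}f)(Y)W_{s,k}\one
-\frac g2\sum_{s,k,l}kl\,Y_{s,k+l}(\partial_{s,k}\partial_{s,l}f)(Y)\one\notag\\
&=\sum_s(H_sf)(Y)\one+\frac12\sum_{s,k}k^2(\lambda_{s,k}+\rho_{s,k})(\partial_{s,k}f)(Y)\one .
\label{Df}
\end{align}

Now we use the Bethe equations. The $i$-th one says that
\[
\int X\theta_i=p\int\theta_i^{(n)}X\qquad\text{for all } X\in\cA .
\]
Indeed, both sides vanish on $X=\theta_I$ unless $I$ is the complement of $i$, and in that case the equality is \eqref{BAE}. Moving the generators one at a time, we find $\int XJ_k=p^k\int J_k^{(n)}X$.

Fix $k\le N$ and consider the functionals $z_0=\Phi\rho_{1,k}$ and $z_s=\Phi\lambda_{s,k}$, $1\le s\le n$. We have just shown that $z_0=p^kz_n$. By associativity $\Phi\rho_{s,k}=z_{s-1}$, so $z_s-z_{s-1}=\Phi Y_{s,k}$. Solving these linear equations and using $(1+p^k)/(1-p^k)=-\coth(k\tau)$, we obtain
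\begin{align}
\Phi\lambda_{n,k}&=\frac1{1-p^k}\sum_{s'=1}^n\Phi Y_{s',k},\label{zn}\\
\Phi(\lambda_{s,k}+\rho_{s,k})&=\sum_{s'=1}^n\bigl(\sgn(s-s')-\coth(k\tau)\bigr)\Phi Y_{s',k}.\label{zs}
\end{align}
Apply $\Phi$ to \eqref{Df} and insert \eqref{zs}. The result is $|t|\Psi_t(f)=\Psi_t(Hf)$.

By Lemma \ref{top}, $\theta_{\{1,\dots,N\}}=P(J_1,\dots,J_N)$ for a polynomial $P$, which we may take weighted homogeneous of degree $N$. Let $f\in\F_N$ be obtained from $P$ by substituting $(1-p^k)^{-1}\sum_sy_{s,k}$ for the $k$-th variable. Since our operators commute, repeated use of \eqref{zn} gives
\[
\Psi_t(f)=\Phi\bigl(P(\lambda_{n,1},\dots,\lambda_{n,N})\one\bigr)
=\int\theta^{(n)}_{\{1,\dots,N\}}=\prod_{i,s}\varphi_s(t_i)\neq0 .\qedhere
\]
\end{proof}

\section{Completeness}\label{sec:complete}
In this section we find $d=\dim\F_N$ solutions with different sums and deduce the characteristic polynomial of $H$.

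\subsection{Strings}
For small $g$ we look for solutions made of strings close to $\xi+1,\dots,\xi+k$. The product of $p\prod_s\varphi_s$ over such a string is
\[
R_k(\xi)=p^k\frac{A(\xi+k)}{A(\xi)}.
\]
Fix $v_1,\dots,v_n$ algebraically independent over $\Q$. For small $p\ne0$ the equation $R_k(\xi)=1$ has exactly $n$ roots. They are simple, and are given by
\[
\xi_{s,k}=v_s+\gamma_{s,k}\,p^k+O(p^{2k}),\qquad
\gamma_{s,k}=\frac{A(v_s+k)}{A'(v_s)}=k\prod_{s'\neq s}\Bigl(1+\frac{k}{v_s-v_{s'}}\Bigr).
\]
To each of the $d$ monomials $y^m=\prod y_{s,k}^{m_{s,k}}$ of degree $N$ we attach the number
\[
E(m)=\sum_{s,k}m_{s,k}\sum_{j=1}^k(\xi_{s,k}+j).
\]

\begin{lem}\label{generic}
For all sufficiently small $p\neq0$, the numbers $v_s$, $\xi_{s,k}$ $(1\le s\le n$, $1\le k\le N)$ are pairwise distinct modulo $\Z$, and the $d$ numbers $E(m)$ are pairwise distinct.
\end{lem}
\begin{proof}
The first claim holds because $v_s-v_{s'}\notin\Z$ for $s\ne s'$ and $\gamma_{s,k}\neq0$.

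For fixed $k$, the $\gamma_{s,k}$ are linearly independent over $\Q$. Indeed, a relation $\sum_sc_s\gamma_{s,k}=0$ would be an identity of rational functions of $v$. Its residue at $v_s=v_{s'}$ gives $c_s=c_{s'}$. Letting all differences $v_s-v_{s'}$ tend to infinity gives $\sum_s c_s=0$.

Now let $m\neq\tilde m$, and let $k$ be minimal such that $m_{s,k}\neq\tilde m_{s,k}$ for some $s$. The coefficient of $p^k$ in the holomorphic function $E(m)-E(\tilde m)$ is $k\sum_s(m_{s,k}-\tilde m_{s,k})\gamma_{s,k}\neq0$.
\end{proof}

\begin{prop}\label{strings}
For $(g,p,v)$ in a non-empty Zariski open set, the equations \eqref{BAE} have $d$ admissible solutions with pairwise distinct sums $|t|$.
\end{prop}
\begin{proof}
Take $v,p$ as in Lemma \ref{generic}, put $g=\ep^2$, and fix $m$. We use $m_{s,k}$ strings of type $(s,k)$. For a string $\mu$ of this type write $k_\mu=k$ and $\xi_\mu=\xi_{s,k}$. Write $\nu\sim\mu$ if $\nu$ is a different string of the same type. Label the unknowns as $t_{\mu,j}$, $1\le j\le k_\mu$, and pass to new unknowns $\eta_\mu$, $w_{\mu,j}$ by
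\begin{align}\label{ansatz}
t_{\mu,1}=\xi_\mu+1+\ep\eta_\mu,\qquad
t_{\mu,j+1}=t_{\mu,j}+1+\frac{\ep^2}{1-w_{\mu,j}}\quad(1\le j<k_\mu).
\end{align}
We work in the region where $w_{\mu,j}\neq0,1$ and $\eta_\mu\neq\eta_\nu$ for $\mu\sim\nu$. Since $\zeta(x)=1-\ep^2/x+\ep^2/(x+1)$, we have
\begin{align*}
\zeta(t_{\mu,j}-t_{\mu,j+1})&=w_{\mu,j}+O(\ep^2),\\
\zeta(t_{\mu,j}-t_{\nu,l})&=1-\ep\,\frac{\delta_{j,l}-\delta_{j+1,l}}{\eta_\mu-\eta_\nu}+O(\ep^2)\qquad(\nu\sim\mu).
\end{align*}
By Lemma \ref{generic}, all other factors $\zeta$ in \eqref{BAE} are $1+O(\ep^2)$, and the factors $\varphi_s$ have finite non-zero limits. So every factor is holomorphic and non-zero near $\ep=0$. In particular, $t$ is admissible for small $\ep\neq0$.

Let $B_{\mu,j}$ be the product of the left hand sides of \eqref{BAE} for $t_{\mu,1},\dots,t_{\mu,j}$. The system is equivalent to $B_{\mu,j}=1$ for all $\mu,j$. In $B_{\mu,k_\mu}$, the factors $\zeta$ internal to the string $\mu$ cancel exactly. Hence
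\begin{align*}
B_{\mu,j}&=R_j(\xi_\mu)\,w_{\mu,j}+O(\ep)\qquad(j<k_\mu),\\
B_{\mu,k_\mu}&=1+\ep\Bigl(R'_{k_\mu}(\xi_\mu)\,\eta_\mu-\sum_{\nu\sim\mu}\frac{2}{\eta_\mu-\eta_\nu}\Bigr)+O(\ep^2).
\end{align*}
Replace the equation $B_{\mu,k_\mu}=1$ by $(B_{\mu,k_\mu}-1)/\ep=0$. The new system is holomorphic at $\ep=0$, where it splits into
\begin{align}\label{limit}
R_j(\xi_\mu)\,w_{\mu,j}=1,\qquad
R'_{k_\mu}(\xi_\mu)\,\eta_\mu=\sum_{\nu\sim\mu}\frac{2}{\eta_\mu-\eta_\nu}.
\end{align}

By Lemma \ref{generic}, $R_j(\xi_\mu)\neq0,1,\infty$ for $j<k_\mu$. So the first group of equations determines $w_{\mu,j}\neq0,1$. In the second group $R'_{k_\mu}(\xi_\mu)\neq0$, as $\xi_\mu$ is a simple root. Consider the strings of one type and put $x_\mu=R'_{k_\mu}(\xi_\mu)^{1/2}\eta_\mu$. The equations then describe the critical points of
\[
\frac12\sum_\mu x_\mu^2-2\sum_{\mu<\nu}\log(x_\nu-x_\mu).
\]
On the real chamber $x_1<x_2<\cdots$ this function has a positive definite Hessian, and it tends to $+\infty$ at the boundary and at infinity. So it has a non-degenerate critical point. (This is Stieltjes' description of the zeros of Hermite polynomials.)

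Thus \eqref{limit} has a solution in our region with an invertible Jacobian matrix. By the implicit function theorem it extends to all small $\ep$, and also to all $(p,v)$ near the chosen values, the $\xi_\mu$ being holomorphic in $(p,v)$. By \eqref{ansatz}, $|t|\to E(m)$ as $\ep\to0$. Hence the $d$ solutions so obtained have distinct sums.

The set of $(g,p,v)$ for which there are $d$ admissible solutions with distinct sums is the projection of a quasi-affine variety, so it is constructible by Chevalley's theorem. We have shown that it has interior points in the usual topology. Therefore it contains a non-empty Zariski open set.
\end{proof}

\subsection{The characteristic polynomial}
We now remove the genericity assumption.

\begin{prop}\label{charpoly}
For all $g\neq0$, $v\in\C^n$, and $p\ne0$ satisfying \eqref{pk}, there are Bethe points $t^{[1]},\dots,t^{[d]}$ such that
\begin{align}\label{det}
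\det\nolimits_{\F_N}(z-H)=\prod_{j=1}^d\bigl(z-|t^{[j]}|\bigr).
\end{align}
For generic $(g,p,v)$ they can be taken admissible, and their sums are distinct.
\end{prop}
\begin{proof}
For generic parameters, Propositions \ref{eigen} and \ref{strings} give $d$ distinct eigenvalues of an operator on a space of dimension $d$. This proves \eqref{det}.

In general, approach $(g,p,v)$ by a sequence of generic parameters. After passing to a subsequence, every coordinate of each of the $d$ solutions converges in $\C\cup\{\infty\}$. For one of these solutions, let $I$ be the set of $i$ such that $t_i\to\infty$. As in the proof of \cite[Proposition 6.2]{FJM}, multiply the equations \eqref{BAE} over $i\in I$. The factors $\zeta$ with $i,j\in I$ cancel. The remaining factors $\zeta$ and the factors $\varphi_s$ tend to $1$. We get $p^{\#I}=1$, so $I$ is empty by \eqref{pk}.

Thus all $d$ solutions converge to Bethe points. Since $H$ is continuous in the parameters, \eqref{det} holds in the limit.
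\end{proof}

\section{The spectrum of the ILW Hamiltonian}\label{sec:ILW}
In this section we assume \eqref{v12} and rewrite $H$ in terms of the Virasoro algebra.

\subsection{Bosonization}
We use two standard facts, see \cite[Lectures 3 and 8]{KR}. First, let $[b_k,b_l]=\frac k2\delta_{k+l,0}$ and $b_0=0$. Then the operators
\begin{align}\label{FF}
L_k=\sum_{l\in\Z}b_lb_{k-l}+\kappa(\hat\pi-k)b_k\quad(k\neq0),\qquad
L_0=\Delta+2\sum_{l>0}b_{-l}b_l
\end{align}
make the Fock space of the $b_k$ a Virasoro module, with $c$ and $\Delta$ given by \eqref{cDelta}. Second, for fixed $c$ the Verma module is irreducible for all but countably many $\Delta$.

\begin{lem}\label{boson}
The operators $\bI_2$ on $V_N$ and $\kappa H$ on $\F_N$ have the same characteristic polynomial.
\end{lem}
\begin{proof}
For $k>0$ put $\alpha_{s,-k}=-\kappa y_{s,k}$ and $\alpha_{s,k}=-\kappa^{-1}k\partial_{s,k}$, and let $\alpha_{s,0}=0$. Since $g=\kappa^{-2}$, we have
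\begin{align*}
\kappa H={}&\frac16\sum_{s=1}^2\sum_{k+l+m=0}\alpha_{s,k}\alpha_{s,l}\alpha_{s,m}
+\frac{\kappa\hat\pi}2\sum_{k>0}(\alpha_{1,-k}\alpha_{1,k}-\alpha_{2,-k}\alpha_{2,k})\\
&+\frac\kappa2\sum_{k>0}k(\alpha_{1,-k}\alpha_{2,k}-\alpha_{2,-k}\alpha_{1,k})
-\frac\kappa2\sum_{k=1}^N\sum_{s,s'=1}^2k\coth(k\tau)\,\alpha_{s',-k}\alpha_{s,k}.
\end{align*}
Define $a_k,b_k$ by $\alpha_{1,k}=a_k+b_k$ and $\alpha_{2,k}=a_k-b_k$. They are two commuting sets of oscillators, normalized as above. The four terms become, in order,
\begin{gather*}
\sum_{k+l+m=0}\Bigl(\frac13a_ka_la_m+a_kb_lb_m\Bigr),\qquad
\kappa\hat\pi\sum_{k\neq0}b_{-k}a_k,\\
\kappa\sum_{k\neq0}k\,b_{-k}a_k,\qquad
-2\kappa\sum_{k=1}^Nk\coth(k\tau)\,a_{-k}a_k .
\end{gather*}
Their sum is \eqref{I2} with $L_k$ given by \eqref{FF}.

Hence the module map $V\to\F$ which sends the highest weight vector to $1$ intertwines $\bI_2$ with $\kappa H$. For all but countably many $\hat\pi$ it is injective. It is then bijective, because the graded dimensions agree. Both characteristic polynomials are polynomial in $\hat\pi$, so they coincide for all $\hat\pi$.
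\end{proof}

\subsection{Litvinov's conjecture}
We arrive at the main result.

\begin{thm}\label{main}
Let $r\neq0,1$ and $\hat\pi\in\C$, and let $\tau$ satisfy \eqref{pk}. Consider the equations \eqref{BAE} with the parameters \eqref{v12}, and let $d=\dim V_N$.
\begin{enumerate}
\item There are Bethe points $t^{[1]},\dots,t^{[d]}$ such that the eigenvalues of $\bI_2$ on $V_N$, listed with algebraic multiplicities, are
\[
\frac{1-\beta}{\sqrt\beta}\sum_{i=1}^Nt_i^{[j]},\qquad j=1,\dots,d.
\]
In particular, the eigenvalue of every eigenvector of $\bI_2$ in $V_N$ has this form.
\item For generic $(r,\hat\pi,\tau)$, the $t^{[j]}$ can be taken to be admissible solutions of \eqref{BAE}, and $\bI_2$ is diagonalizable on $V_N$ with simple spectrum.
\item Conversely, $\frac{1-\beta}{\sqrt\beta}\sum_it_i$ is an eigenvalue of $\bI_2$ on $V_N$ for every Bethe point $t$.
\end{enumerate}
\end{thm}
\begin{proof}
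By Lemma \ref{boson} we may replace $\bI_2$ by $\kappa H$. Parts (1) and (2) then follow from Proposition \ref{charpoly}. For (2), note that \eqref{BAE} is invariant under a common shift of all $t_i$ and $v_s$, so the normalization $v_1+v_2=-1$ does not affect genericity. Part (3) is Proposition \ref{eigen} for admissible solutions, and it extends to their limits by continuity of $\det(z-H)$.
\end{proof}

Part (1) contains \cite[Corollary 6.3]{FJM}. The sign of the eigenvalue agrees with the correction to \cite{L} proposed there.

\appendix
\section{A residue identity}

The following identity was used in Lemma \ref{top}.

\begin{lem}\label{identity}
If $x_i-x_j\neq0,\pm1$ for $i\neq j$, then
\[
\sum_{i=1}^k\Bigl(x_i\prod_{j\neq i}\zeta(x_i-x_j)-(x_i-1)\prod_{j\neq i}\zeta(x_j-x_i)\Bigr)=k .
\]
\end{lem}
\begin{proof}
The function $z\prod_{j=1}^k\zeta(z-x_j)$ equals $z-gk/z+O(z^{-2})$ at infinity, so its finite residues add up to $-gk$. The residue at $z=x_i$ is $-gx_i\prod_{j\neq i}\zeta(x_i-x_j)$. Since $\zeta(x-1)=\zeta(-x)$, the residue at $z=x_i-1$ is $g(x_i-1)\prod_{j\neq i}\zeta(x_j-x_i)$. There are no other finite poles. It remains to divide by $-g$.
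\end{proof}

\begin{thebibliography}{FJMM2}

\bibitem[AO]{AO} M. Aganagic and A. Okounkov,
{\it Quasimap counts and Bethe eigenfunctions},
Mosc. Math. J. {\bf 17} (2017), 565--600; arXiv:1704.08746.

\bibitem[AFS]{AFS} G. Arutyunov, S. Frolov, and M. Staudacher,
{\it Bethe ansatz for quantum strings},
JHEP {\bf 10} (2004), 016; arXiv:hep-th/0406256.

\bibitem[BLZ]{BLZ} V. Bazhanov, S. Lukyanov, and A. Zamolodchikov,
{\it Integrable structure of conformal field theory, quantum KdV theory and thermodynamic Bethe ansatz},
Commun. Math. Phys. {\bf 177} (1996), 381--398.

\bibitem[FJM]{FJM} B. Feigin, M. Jimbo, and E. Mukhin,
{\it Integrals of motion from quantum toroidal algebras},
J. Phys. A {\bf 50} (2017), 464001; arXiv:1705.07984.

\bibitem[FJMM1]{FJMM1} B. Feigin, M. Jimbo, T. Miwa, and E. Mukhin,
{\it Quantum toroidal $\gl_1$ and Bethe ansatz},
J. Phys. A {\bf 48} (2015), 244001; arXiv:1502.07194.

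\bibitem[FJMM2]{FJMM2} B. Feigin, M. Jimbo, T. Miwa, and E. Mukhin,
{\it Finite type modules and Bethe ansatz for quantum toroidal $\gl_1$},
Commun. Math. Phys. {\bf 356} (2017), 285--327.

\bibitem[FKSW]{FKSW} B. Feigin, T. Kojima, J. Shiraishi, and H. Watanabe,
{\it The integrals of motion for the deformed Virasoro algebra},
arXiv:0705.0427.

\bibitem[KR]{KR} V. Kac and A. Raina,
{\it Bombay lectures on highest weight representations of infinite dimensional Lie algebras},
World Scientific, 1987.

\bibitem[Le]{Le} M. Lehn,
{\it Chern classes of tautological sheaves on Hilbert schemes of points on surfaces},
Invent. Math. {\bf 136} (1999), 157--207.

\bibitem[L]{L} A. Litvinov,
{\it On spectrum of ILW hierarchy in conformal field theory},
JHEP {\bf 11} (2013), 155; arXiv:1307.8094.

\bibitem[LV]{LV} A. Litvinov and I. Vilkoviskiy,
{\it Liouville reflection operator, affine Yangian and Bethe ansatz},
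JHEP {\bf 12} (2020), 100; arXiv:2007.00535.

\bibitem[MO]{MO} D. Maulik and A. Okounkov,
{\it Quantum groups and quantum cohomology},
Ast\'erisque {\bf 408} (2019).

\bibitem[M]{M} R. Mickler,
{\it Nazarov--Sklyanin Lax operators at higher level},
arXiv:2611.20373.

\bibitem[N1]{N1} A. Negu\c{t},
{\it Exts and the AGT relations},
Lett. Math. Phys. {\bf 106} (2016), 1265--1316; arXiv:1510.05482.

\bibitem[N2]{N2} A. Negu\c{t},
{\it Hecke correspondences for smooth moduli spaces of sheaves},
Publ. Math. IH\'ES {\bf 135} (2022), 337--418.

\end{thebibliography}

\end{document}
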